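\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\e{\mathbf{e}}
\def\astd{\alpha_{\rm std}}
\def\acyl{\alpha_{\rm cyl}}
\def\dcbm{d_{\rm CBM}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Short Reeb orbits and contact Banach-Mazur distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen and Zhang proved that the space of contact forms on a standard sphere, or on the unit co-sphere bundle of a surface of positive genus, contains a quasi-isometric copy of $\R^N$ for every $N$, with respect to the contact Banach-Mazur distance. Their proof rests on two theorems obtained from filtered symplectic homology. We give a self-contained proof that treats all these manifolds at once. The only invariant used is the shortest Reeb period, and the only topological input is a mod $2$ intersection number in a space of trigonometric polynomials.
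\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A distance of Banach-Mazur type measures how much one object must be rescaled in order to enclose a copy of another. Ostrover and Polterovich proposed such a distance $d_{\rm SBM}$ for Liouville domains. Its large-scale geometry was studied by Stojisavljevi\'c and Zhang \cite{SZ18} and by Usher \cite{Ush18}. Rosen and Zhang \cite{RZ21} introduced contact versions, and the abstract of their published paper names the large-scale properties of these versions as its main results.

Of the several theorems in \cite{RZ21}, we take as the main one the large-scale theorem for contact forms, which depends on the heaviest machinery. This paper proves it by elementary means. The companion statement for domains is discussed in the Appendix. Statement numbers for \cite{RZ21} refer to the arXiv version.

\subsection{Contact Banach-Mazur distance}
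Let $(M,\xi=\ker\alpha_0)$ be a closed contact manifold, and set $O_\xi(\alpha_0)=\{e^f\alpha_0\,|\,f\in C^\infty(M,\R)\}$. Write $e^{f_1}\alpha_0\preceq e^{f_2}\alpha_0$ when $f_1\leq f_2$. The pseudo-metric of \cite[Definition 1.12]{RZ21} is
\[
\dcbm(\alpha_1,\alpha_2)=\inf\left\{d\geq0\,\middle|\,\exists\,\phi\in{\rm Cont}_0(M,\xi),\ e^{-d}\alpha_1\preceq\phi^*\alpha_2\preceq e^{d}\alpha_1\right\}.
\]
As in \cite{SZ18}, a {\it quasi-isometric embedding} is a map that preserves distances up to a multiplicative and an additive constant.

Throughout, $n\geq2$ and $S^{2n-1}\subset\C^n$ is the unit sphere. We denote by $\langle\cdot,\cdot\rangle$ the real inner product, by $\lambda=\frac12\langle ix,dx\rangle$ the Liouville form, and by $\astd$ its restriction to $S^{2n-1}$.

\subsection{Results on large-scale geometry}
Our goal is the following theorem.

\begin{theorem}[{\cite[Theorem 1.20]{RZ21}}]\label{thm-RZ}
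Suppose that $(M,\alpha_0)$ is $(S^{2n-1},\astd)$ with $n\geq2$, or the unit co-sphere bundle $(S_g^*\Sigma,\alpha_{\rm can})$ of a closed oriented surface of genus at least $1$. Then $(\R^N,|\cdot|_\infty)$ embeds quasi-isometrically in $(O_\xi(\alpha_0),\dcbm)$ for all $N\in\N$.
\end{theorem}

Rosen and Zhang bound $\dcbm$ from below by $d_{\rm SBM}$. They then quote \cite[Theorem 1.5]{Ush18} for spheres and \cite[Theorem 1.11]{SZ18} for surfaces, and the difficulty lies in these two theorems. They are proved by different constructions. Each needs a version of filtered symplectic homology, the stability of its barcode, and an analysis of closed orbits and their indices.

Other approaches are known in special cases. Cristofaro-Gardiner and Hind \cite{CH23} obtain the case of $S^3$ from embedded contact homology. For $\Sigma=\T^2$ one can use Lagrangian intersections; see \cite[Corollary 1.17]{RZ21}, \cite{ZZ26} and the Appendix. The recent work of Feng and Zhang \cite{FZ26} on these distances again uses barcodes. We know of no earlier proof of Theorem \ref{thm-RZ} that avoids Floer theory and holomorphic curves.

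Our proof uses a single property of the manifolds in Theorem \ref{thm-RZ}.

\begin{dfn}\label{dfn-cover}
A {\it bounded spherical cover} of $(M,\xi)$ is a covering map $\varpi:\Omega\to M$, where $\Omega\subset S^{2n-1}$ is open and connected, such that $\varpi^*\alpha_0=\astd/G$ for a positive bounded function $G$ on $\Omega$.
\end{dfn}

Since $M$ is compact, this condition does not depend on the choice of $\alpha_0$ in $O_\xi(\alpha_0)$. For the sphere, the identity map is such a cover. For surfaces, the covers are two quadrics in $\R^4$; see subsection \ref{ssec-RZ}.

\begin{theorem}\label{thm-main}
Suppose that $(M,\xi)$ has a bounded spherical cover. There is a constant $c$, and for every $N\in\N$ there are a constant $C_N$ and a map $\Psi:\R^N\to O_\xi(\alpha_0)$, such that for all $v,v'\in\R^N$,
\[
|v-v'|_\infty-c\leq\dcbm(\Psi(v),\Psi(v'))\leq C_N|v-v'|_\infty .
\]
\end{theorem}

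\begin{remark}
Theorem \ref{thm-main} also applies to $S^*\T^n$ and to the standard lens spaces, including $S^*S^2=\R P^3$. It concerns $\dcbm$ only. We do not reprove the statements about symplectic distances in \cite{SZ18,Ush18,CH23}.
\end{remark}

\subsection{From necks to short orbits}
Denote by $\sys(\alpha)\in(0,\infty]$ the infimum of the periods of the closed Reeb orbits of $\alpha$. Clearly $\sys(\phi^*\alpha)=\sys(\alpha)$ and $\sys(C\alpha)=C\sys(\alpha)$. Let $\e_1,\dots,\e_n$ be the standard basis of $\C^n$, and put $u(x)=\langle x,\e_n\rangle$.

All the rigidity that we need is in the next statement. It says that a star-shaped dumbbell, with two large lobes along $\pm\e_n$, has a closed orbit whose period is controlled by the size of its neck.

\begin{theorem}\label{thm-neck}
Let $K\geq1$, and let $G:S^{2n-1}\to(0,\infty)$ be a smooth function with
\[
G\geq1\ \text{ on }\{|u|\leq\tfrac12\},\qquad G\leq K(1-u^2)^2+\frac1{32K}\ \text{ everywhere}.
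\]
Then $\sys(\astd/G)\leq\pi$.
\end{theorem}

A cut-off argument, which is not needed when $M$ is the sphere, transfers this to $M$.

\begin{cor}\label{cor-neck}
Let $\varpi:\Omega\to M$ be a bounded spherical cover with $\{|u|\leq\frac12\}\subset\Omega$. Let $\beta\in O_\xi(\alpha_0)$, and write $\varpi^*\beta=\astd/G$. Suppose that, for some $K\geq1$,
\[
G\geq1\ \text{ on }\{|u|\leq\tfrac12\},\qquad G\leq K(1-u^2)^2+\frac1{64K}\ \text{ on }\Omega .
\]
Then $\sys(\beta)\leq\pi$.
\end{cor}

It remains to extract $N$ parameters from the single number $\sys$. The form $\Psi(v)$ has concentric necks in a Darboux ball, and their sizes encode $v$. The systole sees only the narrowest neck. However, we arrange that the narrower necks are also much shallower. The first $i-1$ necks can then be erased by a change of the form that is small compared with the depth of the $i$-th neck. After this change, the systole measures the $i$-th neck. In this way we never need to locate, count or grade closed orbits.

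\begin{remark}
The use of several necks comes from the multi-bulked surfaces of \cite{SZ18}, and the sinkholes of \cite{Ush18} play a similar role. The proof of Theorem \ref{thm-neck} adapts classical methods: the Galerkin approximation of Rabinowitz \cite{Rab78}, and the linking argument of Benci-Rabinowitz \cite{BR79} and Hofer-Zehnder \cite[Chapter 3]{HZ94}. We change the usual linking pair by moving one direction of constant loops from one set to the other. Linking sets adapted to the topology of a hypersurface also appear in \cite{BPV09,SuZ13}. The step that replaces barcodes is the erasing of necks, which we have not seen elsewhere.
\end{remark}

\section{Proofs}

This section is self-contained. It uses no result from the papers cited above.

\subsection{Proof of Theorem \ref{thm-neck}}
Extend $G$ to a $2$-homogeneous function on $\C^n$. Its gradient is Lipschitz, and the hypotheses give
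\begin{equation}\label{eq-G}
|x|^2-4u^2\leq G(x)\leq K\frac{(|x|^2-u^2)^2}{|x|^2}+\frac{|x|^2}{32K}\leq 2K|x|^2 .
\end{equation}
Radial projection identifies $(S^{2n-1},\astd/G)$ with $(\{G=1\},\lambda)$, whose Reeb vector field is $i\nabla G$.

Fix $m\in\N$, and let $\E$ be the space of loops $x(\theta)=\sum_{|k|\leq m}x_ke^{ik\theta}$ with $x_k\in\C^n$. Split it as $\E^-\oplus\C^n\oplus\E^+$ according to the sign of $k$. Integrals and the $L^2$-norm $\|\cdot\|$ are taken with respect to $d\theta/2\pi$. For $x\in\E\setminus\{0\}$, put
\[
\A(x)=\sum_k k|x_k|^2,\qquad Q(x)=\frac{\A(x)}{\int G(x)} .
\]
The function $Q$ is $0$-homogeneous and has a locally Lipschitz gradient. A critical point with value $\mu$ satisfies
\begin{equation}\label{eq-crit}
x'=\tfrac{\mu}{2}\,iP_m\nabla G(x),
\end{equation}
where $P_m$ is the $L^2$-projection onto $\E$.

\begin{lemma}\label{lemma-link}
The function $Q$ has a critical value in $[\mu_0,1]$, where $\mu_0=1/(34K^2)$.
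\end{lemma}

\begin{proof}
Consider the following subsets of the open set $\{\A>0\}$:
\begin{align*}
\Gamma&=\{s\e_n+y\,|\,s\in\R,\ |s|\leq4\sqrt K,\ y\in\E^+,\ \A(y)=1\},\\
\Lambda&=\{re^{i\theta}\e_1+x_0+x^-\,|\,r>0,\ u(x_0)=0,\ x^-\in\E^-\}\cap\{\A>0\}.
\end{align*}
The set $\Gamma$ is a compact manifold with boundary. The submanifold $\Lambda$ is closed in $\{\A>0\}$, because $\A\leq r^2$ on it. They meet only at $e^{i\theta}\e_1$, where their tangent spaces are orthogonal complements. So their mod $2$ intersection number is $1$. We estimate $Q$ on $\Lambda$, $\Gamma$ and $\partial\Gamma$.

(i) {\it $Q\leq1$ on $\Lambda$.} Since $n\geq2$, a loop $x\in\Lambda$ has $u(x)=u(x^-)$. As $x^-$ has only negative modes, $\int u(x^-)^2\leq\frac12\|x^-\|^2$. By (\ref{eq-G}),
\[
\int G(x)\geq\|x\|^2-2\|x^-\|^2\geq r^2-\|x^-\|^2\geq\A(x).
\]

(ii) {\it $Q\geq\mu_0$ on $\Gamma$.} Here $\A(x)=1$ and $\|x\|^2\leq16K+1\leq17K$, so this follows from (\ref{eq-G}).

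(iii) {\it $Q>1$ on $\partial\Gamma$.} Let $x=\pm4\sqrt K\e_n+y$. At each $\theta$ we have $|x|^2-u(x)^2\leq\min\{|x|,|y|\}^2$ and $\max\{|x|,|y|\}\geq2\sqrt K$. Hence
\[
K\frac{(|x|^2-u(x)^2)^2}{|x|^2}\leq\frac{K|y|^4}{\max\{|x|,|y|\}^2}\leq\frac{|y|^4}{4}.
\]
Apply Parseval's identity to $y\otimes_\C y$, and then the Cauchy-Schwarz inequality. Since $j+k-1\leq jk$ for $j,k\geq1$, we get
\[
\int|y|^4=\sum_l\Big|\sum_{j+k=l}y_j\otimes y_k\Big|^2\leq\sum_{j,k\geq1}(j+k-1)|y_j|^2|y_k|^2\leq\A(y)^2=1 .
\]
Therefore $\int G(x)\leq\frac14+\frac{17}{32}<1=\A(x)$.

Now move $\Gamma$ by the upward gradient flow of $Q$. This flow preserves $\|x\|$, so it is complete. During the motion, $\Gamma$ stays in $\{\A>0\}$ by (ii), and $\partial\Gamma$ stays off $\Lambda$ by (i) and (iii). The intersection number is thus unchanged, so at every time the image of $\Gamma$ meets $\Lambda\subset\{Q\leq1\}$. If $[\mu_0,1]$ contained no critical value, then by compactness the flow would carry all of $\Gamma$ into $\{Q>1\}$ in finite time. This is a contradiction.
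\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-neck}]
For every $m$, Lemma \ref{lemma-link} gives a solution of (\ref{eq-crit}) with $\|x\|=1$ and $\mu\in[\mu_0,1]$. The equation bounds $\|x'\|$ independently of $m$. By the Arzel\`a-Ascoli theorem, along a subsequence the loops converge uniformly to a loop $x\neq0$, and the values converge to some $\mu\in[\mu_0,1]$. Passing to the limit in each Fourier coefficient gives $x'=\frac\mu2\,i\nabla G(x)$. So $G(x)$ is a positive constant, which we rescale to $1$. In the time variable $\mu\theta/2$, the loop $x$ is a closed Reeb orbit of period $\pi\mu\leq\pi$.
\end{proof}

\subsection{Proof of Corollary \ref{cor-neck}}
We need a weak form of an observation of Yorke \cite{Yor69}.

\begin{lemma}\label{lemma-period}
If $\gamma:\R/T\Z\to\R^k$ is smooth and non-constant, and $|\gamma''|\leq\ell|\gamma'|$, then $T\ell\geq1$.
\end{lemma}

\begin{proof}
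The mean of $\gamma'$ is zero, so $\max|\gamma'|\leq T\max|\gamma''|\leq T\ell\max|\gamma'|$.
\end{proof}

In particular, a $C^1$-bound on a vector field bounds the periods of its non-constant closed orbits from below.

\begin{proof}[Proof of Corollary \ref{cor-neck}]
Embed $M$ in some $\R^k$, and lift the induced metric to a complete metric on $\Omega$. Distances and norms on $\Omega$ refer to this metric. There is a smooth proper function $r:\Omega\to[0,\infty)$ with bounded first and second derivatives. For instance, take $r=\sum_j{\rm dist}(x_*,\supp\psi_j)\,\psi_j$, where $x_*\in\Omega$ and $\{\psi_j\}$ is the lift of a finite partition of unity on $M$ supported in small balls.

Fix a compactly supported smooth function $\chi:\R\to[0,1]$ equal to $1$ near $0$, and put $\chi_\ep=\chi(\ep r)$. Let $\Omega_\ep$ be the compact set of points within distance $1$ of $\supp\chi_\ep$. Choose $0<\eta\leq1/(64K)$ so small that $\eta/G$ has $C^2$-norm at most $\ep$ on $\Omega_\ep$. Extend $G_\ep=\chi_\ep G+\eta$ to the sphere by the constant $\eta$. For small $\ep$, Theorem \ref{thm-neck} applies to $G_\ep$. It gives a closed Reeb orbit $\gamma$ of $\astd/G_\ep$ with period $T\leq\pi$. This orbit meets $\supp\chi_\ep$, because $\sys(\astd/\eta)=\pi/\eta>\pi$.

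On $\Omega$ we have $\astd/G_\ep=\varpi^*\beta/h$, where $h=\chi_\ep+\eta/G$. The Reeb vector field of this form is $hR+Y(dh)$. Here $R$ is the Reeb vector field of $\beta$ and $Y:T^*M\to\xi$ is a bundle map determined by $\beta$, both lifted to $\Omega$. On $\Omega_\ep\setminus\supp\chi_\ep$ this vector field has size $O(\ep)$, so $\gamma$ stays in $\Omega_\ep$ when $\ep$ is small. On $\Omega_\ep$ we have $h\leq1+\ep$, and the first two derivatives of $h$ are $O(\ep)$.

Project $\gamma$ to $M$ and rescale its parameter to obtain $\gamma_\ep:\R/\Z\to M\subset\R^k$. With $\sigma_\ep=Th(\gamma(0))\leq\pi(1+\ep)$, the estimates above give
\[
\gamma_\ep'=\sigma_\ep R(\gamma_\ep)+O(\ep),\qquad|\gamma_\ep''|\leq C(\sigma_\ep+\ep)|\gamma_\ep'|,
\]
with constants independent of $\ep$. By Lemma \ref{lemma-period}, $\sigma_\ep+\ep\geq1/C$. As $\ep\to0$, a subsequence of the $\gamma_\ep$ therefore converges to a loop $\gamma_0$ with $\gamma_0'=\sigma R(\gamma_0)$ and $0<\sigma\leq\pi$.
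\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
We first recall the contact dilations of the sphere. Write its points as $(z,w)\in\C^{n-1}\times\C$, so that $u={\rm Re}\,w$. Away from $\e_n$ we have the Cayley coordinates $Z=z/(1-w)$ and $\zeta=(1+w)/(1-w)$. Applying $\frac12{\rm Im}\,\partial$ to the identity $|Z|^2-{\rm Re}\,\zeta=(|z|^2+|w|^2-1)/|1-w|^2$ shows that, on the sphere,
\[
\alpha_H:=\frac{\astd}{|1-w|^2}=\tfrac12\langle iZ,dZ\rangle-\tfrac14\,d\,{\rm Im}\,\zeta .
\]
The Reeb flow of $\alpha_H$ translates ${\rm Im}\,\zeta$, so it has no closed orbits. The dilation $\delta_s(Z,\zeta)=(e^{s/2}Z,e^s\zeta)$ multiplies $\alpha_H$ by $e^s$. It extends to a contactomorphism of the whole sphere, namely
\[
\delta_s(z,w)=\frac{\left(z,\ w\cosh\frac s2+\sinh\frac s2\right)}{w\sinh\frac s2+\cosh\frac s2}.
\]

On $S^{2n-1}\setminus\{\pm\e_n\}$, define
\[
t=\ln|\zeta|,\qquad\acyl=e^{-t}\alpha_H=\frac{\astd}{|1-w^2|},
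\]
and set $t(\pm\e_n)=\pm\infty$. Then $t\circ\delta_s=t+s$ and $\delta_s^*\acyl=\acyl$. Moreover,
\begin{equation}\label{eq-t}
e^{-|t|}\leq|1-w^2|\leq4e^{-|t|},\quad e^{-2|t|}\leq2(1-u^2),\quad\{|u|\leq\tfrac12\}\subset\{|t|\leq2\}.
\end{equation}
To check this, assume by symmetry that $u\geq0$, so that $t\geq0$. Then use $|1-w|=e^{-t}|1+w|$, $1\leq|1+w|\leq2$ and $(1-u)^2\leq|1-w|^2\leq2(1-u)$.

Next we normalize the cover. Composing $\varpi$ with a unitary map and a dilation, we may assume that $\Omega$ contains the hemisphere $B=\{t\leq0\}$ and that $\varpi$ embeds it. We regard $B$ also as a subset of $M$, and we choose the base form $\alpha_0$ to equal $\alpha_H$ on $B$.

The {\it profile} of $\beta\in O_\xi(\alpha_0)$ is the function $b$ on $\Omega\setminus\{\pm\e_n\}$ defined by $\varpi^*\beta=e^b\acyl$. The profile of $\alpha_0$ equals $t$ on $B$. By Definition \ref{dfn-cover} and (\ref{eq-t}), it is everywhere at least $-|t|-c_0$, for a constant $c_0\geq0$. In terms of profiles, Corollary \ref{cor-neck} reads as follows.

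\begin{lemma}\label{lemma-upper}
Let $s\leq-2$, $a\in\R$ and $E\geq0$. Suppose that the profile $b$ of $\beta$ satisfies $b\leq a$ on $\{|t-s|\leq2\}$, and that
\[
b\geq a+\min\{3|t-s|-E,\ E+13-|t-s|\}
\]
everywhere. Then $\ln\sys(\beta)\leq a+4$.
\end{lemma}

\begin{proof}
We apply Corollary \ref{cor-neck} to the cover $\varpi\circ\delta_s$ and the form $e^{-a-2}\beta$. Here $G=|1-w^2|\,e^{a+2-b\circ\delta_s}$. By (\ref{eq-t}), we have $G\geq1$ on $\{|u|\leq\frac12\}$, and
\[
G\leq4e^{2+E-4|t|}+4e^{-11-E}\leq K(1-u^2)^2+\frac{64e^{-9}}{K},\qquad\text{where }K=16e^{2+E}.
\]
This bound extends by continuity to all of $\delta_s^{-1}(\Omega)$. Since $e^9>64^2$, we conclude that $\sys(\beta)\leq\pi e^{a+2}\leq e^{a+4}$.
\end{proof}

We now introduce the forms used in the construction. A {\it depth function} is a $4$-Lipschitz function $f:\R\to[0,\infty)$ that is constant near $-\infty$ and constant on $[-2,\infty)$. Let $F$ be its convolution with a fixed non-negative mollifier supported in $[-\frac14,\frac14]$. Then $|F-f|\leq1$, and $F'$ and $F''$ are bounded independently of $f$. Define $\alpha_f\in O_\xi(\alpha_0)$ by
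\[
\alpha_f=e^{-F(t)}\alpha_0\ \text{ on }B,\qquad\alpha_f=e^{-f(0)}\alpha_0\ \text{ on }M\setminus B .
\]

\begin{lemma}\label{lemma-lower}
There is a constant $c_1$ with the following property. Let $s\leq0$ and $a\in\R$. If a depth function $f$ is constant on $(-\infty,s]$ and satisfies $f(t)\leq t-a$ for $t\geq s$, then $\ln\sys(\alpha_f)\geq a-c_1$.
\end{lemma}

\begin{proof}
On the cap $\{t<s-1\}\subset B$, the form $\alpha_f$ is a constant multiple of $\alpha_H$. So the cap contains no closed orbit. On $M\setminus\{t\leq-1\}$ we have $\alpha_f=e^{-f(0)}\alpha_0$. So a closed orbit contained in this set has period at least $e^a\sys(\alpha_0)$.

Every other closed orbit meets a level $\{t=t_0\}$ with $s-1\leq t_0\leq-1$. The hypotheses give $t_0-F(t_0)\geq a-2$. On the fixed compact band $\{|t|\leq1\}$,
\[
\delta_{t_0}^*\alpha_f=e^{t_0-F(t_0)}\cdot e^{h(t)}\acyl,\qquad h(t)=t-F(t+t_0)+F(t_0).
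\]
On this band $h$ is bounded in $C^2$, so the Reeb vector field of $e^h\acyl$ is bounded in $C^1$, uniformly in $f$ and $t_0$. A closed orbit of this field through $\{t=0\}$ either leaves the band, which takes a definite time, or stays in it, in which case Lemma \ref{lemma-period} applies. In both cases the original orbit has period at least a fixed positive multiple of $e^{a-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
{\it Step 1: the map $\Psi$.} Given $v\in\R^N$, put $v_{N+j}=-v_j$ for $1\leq j\leq N$, and set
\[
L=|v|_\infty+c_0+5,\qquad D_j=20^jL\quad(0\leq j\leq2N),\qquad D=D_{2N}.
\]
For $1\leq j\leq2N$, the $j$-th neck will have depth $D_j$, logarithmic size $a_j$ and position $s_j$, where
\[
a_j=v_j-20(2N+1-j)D,\qquad s_j=a_j+D_j .
\]
Note that $a_{j+1}\geq a_j+D$ and $s_j\leq-D$. Define
\[
\tau_j(t)=D_j-4|t-s_j|,\qquad f_v=\max\{0,\tau_1,\dots,\tau_{2N}\},\qquad\Psi(v)=\alpha_{f_v}.
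\]
The function $f_v$ vanishes near $-\infty$ and on $[-2,\infty)$, so it is a depth function. The numbers $D_j$ and $s_j$ are Lipschitz functions of $v$. Taking $\phi$ to be the identity, we obtain the upper bound
\[
\dcbm(\Psi(v),\Psi(v'))\leq\sup|f_v-f_{v'}|\leq C_N|v-v'|_\infty .
\]

{\it Step 2: the shape of the $i$-th neck.} Fix $1\leq i\leq2N$. We claim that the profile $b_v$ of $\Psi(v)$ satisfies
\begin{equation}\label{eq-profile}
\begin{aligned}
b_v&\leq a_i+11&&\text{on }\{|t-s_i|\leq2\},\\
b_v&\geq a_i-1+\min\{3|t-s_i|,\ D_i-D_{i-1}-|t-s_i|\}&&\text{everywhere}.
\end{aligned}
\end{equation}
On $B$, the profile differs from $t-f_v(t)$ by at most $1$. The first line follows, since $t-\tau_i(t)\leq a_i+10$ when $|t-s_i|\leq2$. For the second line on $B$, observe that
\begin{equation}\label{eq-tent}
t-\tau_j(t)\geq a_j+3|t-s_j| .
\end{equation}
This handles the term $\tau_i$ of $f_v$. It also handles the terms with $j>i$, for which $a_j\geq a_i+D_i$. The remaining terms are at most $D_{i-1}$, and
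\[
t-D_{i-1}\geq a_i+D_i-D_{i-1}-|t-s_i| .
\]
Finally, on $\Omega\setminus B$ we have $t>0$. Since $f_v\leq D$, there we get
\[
b_v\geq-t-c_0-D\geq2s_i-t=a_i+D_i-|t-s_i| .
\]

{\it Step 3: erasing the first $i-1$ necks.} Let $v'\in\R^N$, and assume by symmetry that $|v'|_\infty\leq|v|_\infty$. Primes will denote the quantities associated with $v'$. Consider the depth function
\[
\tilde f=\max\{f_{v'},D'_{i-1}\}.
\]
Since $f_{v'}\leq\tilde f\leq f_{v'}+D_{i-1}$, we have
\begin{equation}\label{eq-erase}
e^{-D_{i-1}}\Psi(v')\preceq\alpha_{\tilde f}\preceq\Psi(v').
\end{equation}
For $j<i$ we have $\tau_j'\leq D'_{i-1}$, and for $j\geq i$ we have $\tau_j'(t)\leq t-a_i'$ by (\ref{eq-tent}). Hence $D'_{i-1}\leq\tilde f(t)\leq\max\{D'_{i-1},t-a_i'\}$. Lemma \ref{lemma-lower}, with $s=a_i'+D'_{i-1}\leq0$, gives
\begin{equation}\label{eq-sys}
\ln\sys(\alpha_{\tilde f})\geq a_i'-c_1 .
\end{equation}

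{\it Step 4: the lower bound.} Suppose that $e^{-d}\Psi(v)\preceq\phi^*\Psi(v')\preceq e^d\Psi(v)$ for a contactomorphism $\phi$. If $d\geq2L$, then $|v-v'|_\infty\leq d$ and there is nothing more to prove. So assume that $d<2L$.

By (\ref{eq-erase}), the profile $b$ of $\beta=\phi^*\alpha_{\tilde f}$ satisfies
\[
b_v-d-D_{i-1}\leq b\leq b_v+d .
\]
Put $a=a_i+d+11$ and $E=2d+D_{i-1}+12$. By (\ref{eq-profile}), we have $b\leq a$ on $\{|t-s_i|\leq2\}$, and everywhere
\[
b\geq a-E+\min\{3|t-s_i|,\ D_i-D_{i-1}-|t-s_i|\}.
\]
Since $D_{i-1}\geq L\geq5$,
\[
2E+13\leq8L+2D_{i-1}+37\leq19D_{i-1}=D_i-D_{i-1}.
\]
So Lemma \ref{lemma-upper} applies with $s=s_i$, and $\ln\sys(\beta)\leq a_i+d+15$. But $\sys(\beta)=\sys(\alpha_{\tilde f})$. Comparing with (\ref{eq-sys}), and using $D'\leq D$, we get
\[
v_i'-v_i\leq a_i'-a_i\leq d+c_1+15 .
\]
This holds for all $1\leq i\leq2N$. Since $v_{N+j}=-v_j$ and $v'_{N+j}=-v'_j$, it follows that $|v-v'|_\infty\leq d+c_1+15$. The theorem holds with $c=\max\{c_1+15,0\}$.
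\end{proof}

\subsection{Proof of Theorem \ref{thm-RZ}}\label{ssec-RZ}

\begin{proof}[Proof of Theorem \ref{thm-RZ}]
By Theorem \ref{thm-main}, it suffices to find bounded spherical covers. For the sphere, take the identity. The contact manifold $S_g^*\Sigma$ does not depend on $g$ up to contactomorphism, so we may assume that $g$ is flat or hyperbolic.

Write $x=p+iq$ with $p,q\in\R^n$, so that $\lambda=\frac12(p\cdot dq-q\cdot dp)$. Let $P$ be a real quadratic form. The map $x\mapsto x/\sqrt{P(x)}$ identifies $S^{2n-1}\cap\{P>0\}$ with the quadric $\{P=1\}$, and it pulls $\lambda$ back to $\astd/P$. Since $P$ is bounded on the sphere, we only need to cover $M$ by a connected quadric $(\{P=1\},\lambda)$, with $\alpha_{\rm can}$ lifting to a positive constant multiple of $\lambda$.

In the flat case, take $P=|p|^2$. The diffeomorphism $(p,q)\mapsto(p,\,q-\frac12(p\cdot q)p)$ of $\{|p|=1\}$ pulls $p\cdot dq$ back to $p\cdot dq-\frac12d(p\cdot q)=\lambda$. So this quadric is $(S^*\R^n,\alpha_{\rm can})$, which covers $S^*\T^n$.

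In the hyperbolic case, take $n=2$ and $P=p\cdot q$. The matrix
\[
X=\begin{pmatrix}q_1&-p_2\\ q_2&p_1\end{pmatrix}
\]
identifies the quadric with ${\rm SL}_2(\R)$. On the quadric $\lambda=p\cdot dq$, which is the upper left entry of $X^{-1}dX$. Identify the unit tangent bundle of the upper half-plane with ${\rm PSL}_2(\R)$, using the upward unit vector at $i$. Then $\alpha_{\rm can}$ is left-invariant. The element $\left(\begin{smallmatrix}a&b\\ c&-a\end{smallmatrix}\right)$ of the Lie algebra moves $i$ with velocity $b+c+2ai$, so $\alpha_{\rm can}$ takes the value $2a$ on it. Thus $\alpha_{\rm can}$ lifts to $2\lambda$ under the covering
\[
{\rm SL}_2(\R)\to\pi_1(\Sigma)\backslash{\rm PSL}_2(\R)=S_g^*\Sigma .\qedhere
\]
\end{proof}

\section{Appendix}

The other large-scale results of \cite{RZ21}, Theorem 1.16 and Corollary 1.17, concern domains in $T^*\T^n\times S^1$ and in $T^*\T^n$. For completeness we derive them without the shape invariant. Nothing above depends on this appendix, and we claim no new idea in it: the argument is the one underlying the shape invariant in \cite{Sik89,Eli91}. It uses one classical theorem \cite{Cha83,LS85}: {\it every torus $\T^m\times\{a\}\subset T^*\T^m$ meets its image under any compactly supported Hamiltonian isotopy.}

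Let $A,A'\subset\R^n$ be bounded open sets, star-shaped about $0$, and put
\[
\delta(A,A')=\inf\{C>1\,|\,C^{-1}A\subset A'\subset CA\}.
\]
Let $U_A=\T^n\times A\times S^1$, with the contact form $p\cdot dq+d\theta$. Let $\rho(A,A')$ be the infimum of $k/l$ over those $k,l\in\N$ for which a compactly supported contact isotopy of $T^*\T^n\times S^1$ takes $U_{A/k}$ into $U_{A'/l}$. For these domains, \cite[Definition 1.8]{RZ21} reads
\[
\dcbm(U_A,U_{A'})=\ln\max\{\rho(A,A'),\rho(A',A)\}.
\]
The coarse distance $d_c$ between two star-shaped domains in $T^*\T^n$ is the infimum of $\ln C$ over those $C>1$ for which a Hamiltonian isotopy takes each domain into $C$ times the other.

\begin{prop}
We have $\dcbm(U_A,U_{A'})\geq\ln\delta(A,A')=d_c(\T^n\times A,\T^n\times A')$.
\end{prop}

\begin{proof}
Suppose that a contact isotopy takes $U_A$ into $U_{A'}$, and let $a\in A$. Lift the isotopy to the symplectization $\{(q,\theta;rp,r)\,|\,r>0\}\subset T^*\T^{n+1}$. Cut off its Hamiltonian away from the trace of the torus $\T^{n+1}\times\{(a,1)\}$. This torus meets its image, and the image lies over $U_{A'}$. Hence $a\in A'$, and so $A\subset A'$.

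Applying this to $A/k$ and $A'/l$, and then with the roles exchanged, gives the inequality. The same argument with the tori $\T^n\times\{a\}$ gives $d_c\geq\ln\delta$, and inclusions give $d_c\leq\ln\delta$.
\end{proof}

The inequality is \cite[Theorem 1.16]{RZ21} for star-shaped domains, with the logarithm that is omitted in the statement there. Now let $A_f=\{rx\,|\,x\in S^{n-1},\ 0\leq r<e^{f(x)}\}$ for $f\in C^\infty(S^{n-1})$. Then $\ln\delta(A_{f_1},A_{f_2})=\max|f_1-f_2|$. For $n\geq2$, the span of $N$ disjointly supported bump functions of height $1$ gives an isometric embedding of $(\R^N,|\cdot|_\infty)$ with respect to $d_c$. This implies \cite[Corollary 1.17]{RZ21}; compare \cite{ZZ26}.

\end{document}
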